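\documentclass[12pt]{article}
\usepackage{times, amsmath, amsfonts, amssymb, amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{{\bf 1}}
\newcommand{\E}{{\mathbf E}}
\renewcommand{\P}{{\mathbf P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][]{\noindent{\bf Proof#1.} }{\hspace*{\fill}$\square$\medskip\par}

\title{An Optimal Stochastic Gronwall Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $Z$ be a nonnegative process with $Z\le\int\psi Z\dd s+M+H$, where $M$ is a local
martingale. For any prescribed laws of $\sup H$ and of $\int\psi\dd s$, we compute the best possible
bounds for the moments of order $p\in(0,1)$ and for the tail probabilities of $\sup Z$. If the joint law
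of these two variables is prescribed, we obtain the best possible bounds for the tails of $\sup Z$ and
for the mean of $Z$. The best bound for the $p$-th moment is then found exactly in the independent case,
and within a factor of eight in general. The main tool is a converse to Lenglart's inequality.
\end{abstract}

This note begins with a martingale inequality of Lenglart's type and a converse, which produces nearly
extremal processes with prescribed distributions. From these two results we derive the optimal form of
Scheutzow's stochastic Gronwall lemma \cite{S13}. That lemma bounds the $p$-th moment of the supremum of
a process $Z$, uniformly in the driving local martingale, by a product of moments of two random
variables: the supremum of the forcing term and the exponential of the integrated coefficient. We ask
how large $Z$ can actually be when the laws of these variables are given. The answer is an explicit
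formula, valid without any integrability assumption. In particular it tells exactly which laws
guarantee a finite $p$-th moment.

Throughout, $t>0$ and $p\in(0,1)$ are fixed and filtrations satisfy the usual conditions. We write
$Y^*(s):=\sup_{0\le u\le s}Y(u)$, $\E(\xi;C):=\E(\xi\1_C)$ and $\mathrm{d}(y^p):=py^{p-1}\dd y$.
For a real random variable $\eta\ge0$, an event $C$ and $y>0$, let
$$
m(\lambda):=\E(\eta\wedge\lambda),\qquad
r_C(y):=\inf_{\lambda\ge0}\Big\{\frac{m(\lambda)}y+\P(C\cap\{\eta>\lambda\})\Big\},\qquad r:=r_\Omega,
$$
and $m(\infty):=\E\eta$. We call a random variable $G\ge0$ \emph{affordable for} $\eta$ if
$$
\E(G;\eta\le\lambda)\le\E(\eta\wedge\lambda)\quad\text{for all }\lambda\ge0 .
$$
Here is the martingale inequality.

\begin{proposition}\label{mart}
Let $L$ be a continuous local martingale with $L(0)=0$, and let $K$ be continuous, adapted and
nondecreasing with $Y:=L+K\ge0$. Put $\eta:=K(t)$. For each stopping time $\tau\le t$ and each
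$\lambda\ge0$,
\begin{equation}\label{key}
\E\big(Y(\tau);K(\tau)\le\lambda\big)\le m(\lambda).
\end{equation}
In particular $Y(\tau)$ is affordable for $\eta$, and for every event $C$ and $y>0$,
\begin{equation}\label{leng}
\P\big(C\cap\{Y^*(t)>y\}\big)\le r_C(y).
\end{equation}
\end{proposition}

\begin{remark}
For $C=\Omega$, \eqref{leng} is Lenglart's inequality \cite{L77}, and the proof below is essentially his.
The resulting moment inequality has the constant $p^{-p}/(1-p)$, which Geiss and Scheutzow \cite{GS21}
proved to be sharp. Lemma \ref{alloc} and Proposition \ref{conv} (with $V=W=1$) show more: for
$C=\Omega$, the bound \eqref{leng} is optimal for \emph{every} law of $\eta$, simultaneously for all $y$.
\end{remark}

\begin{proof}[ of Proposition \ref{mart}]
Let $L_\lambda$ be $L$ stopped at $\sigma:=\inf\{s:K(s)>\lambda\}$. If $K(s)\le\lambda$, then
$L_\lambda(s)=L(s)$. Otherwise $L_\lambda(s)=L(\sigma)\ge-\lambda$, because $\sigma=0$ or
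$K(\sigma)=\lambda$. Hence
\begin{equation}\label{path}
0\le Y(s)\1_{\{K(s)\le\lambda\}}\le L_\lambda(s)+K(s)\wedge\lambda .
\end{equation}
So $L_\lambda\ge-\lambda$ is a supermartingale, and \eqref{key} follows by optional stopping. With
$\tau:=\inf\{s:Y(s)>y\}\wedge t$ we get $\P\{Y^*(t)>y,\,\eta\le\lambda\}\le m(\lambda)/y$, which
gives \eqref{leng}.
\end{proof}

The next lemma identifies the distribution whose tail function is $r$.

\begin{lemma}\label{alloc}
For each event $C$ there is a nonincreasing function $f_C:(0,\infty)\to[0,\infty)$ such that for all
$x\ge0$ and $y>0$,
\begin{equation}\label{fC}
\int_x^\infty f_C\le T_C(x):=\P\big(C\cap\{m(\eta)>x\}\big),\qquad
r_C(y)=\int_0^\infty\Big(f_C(x)\wedge\frac1y\Big)\dd x .
\end{equation}
Consequently,
\begin{equation}\label{IC}
I(C):=\int_0^\infty r_C(y)\dd(y^p)=\frac1{1-p}\int_0^\infty f_C(x)^{1-p}\dd x .
\end{equation}
Moreover, on a suitable probability space there is a random variable $G$, affordable for $\eta$, such
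that $\P\{G/U>y\}=r(y)$ for all $y>0$ when $U$ is uniform on $(0,1)$ and independent of $(\eta,G)$.
\end{lemma}

\begin{proof}
Let $\hat T$ be the greatest convex minorant of $T_C$ on $(0,\infty)$. It decreases to $0$, so
$\hat T(x)=\int_x^\infty f_C$, where $-f_C$ is its right derivative. This gives the first claim in
\eqref{fC}. Since $f_C$ is nonincreasing, $T_C$ is right-continuous, and $\hat T$ and $T_C$ have the
same affine minorants,
$$
\int_0^\infty\Big(f_C(x)\wedge\frac1y\Big)\dd x=\inf_{x>0}\Big\{\frac xy+\hat T(x)\Big\}
=\inf_{x\ge0}\Big\{\frac xy+T_C(x)\Big\}.
$$
The function $m$ maps $[0,\|\eta\|_\infty)$ strictly increasingly onto $[0,\E\eta)$. Thus
$T_C(m(\lambda))=\P(C\cap\{\eta>\lambda\})$, and values $x\ge\E\eta$ do no better than the limit
$\lambda\to\infty$. So the last infimum is $r_C(y)$. Fubini's theorem gives \eqref{IC}.

Now let $X_0$ have density $f_\Omega$ on $(0,\infty)$, with the remaining mass at $0$. By \eqref{fC} we
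can couple $X_0$ and $\eta$ so that $X_0\le m(\eta)$. Put $G:=1/f_\Omega(X_0)$ if $X_0>0$, and $G:=0$
otherwise. Then $\E(G;\eta\le\lambda)\le\E(G;X_0\le m(\lambda))\le m(\lambda)$, and
$\P\{G/U>y\}=\E(1\wedge(G/y))=r(y)$ by \eqref{fC}.
\end{proof}

We state the converse directly in the setting of \cite{S13}. A \emph{Gronwall system} is a quadruple
$(Z,H,\psi,M)$ on some filtered probability space with the following properties. The processes $Z$ and
$H$ are nonnegative, continuous and adapted; $\psi\ge0$ is progressively measurable with
$A(s):=\int_0^s\psi(u)\dd u<\infty$; $M$ is a continuous local martingale with $M(0)=0$; and
\begin{equation}\label{Gron}
Z(s)\le\int_0^s\psi(u)Z(u)\dd u+M(s)+H(s),\qquad 0\le s\le t .
\end{equation}
The \emph{data} of the system are the two random variables $H^*(t)$ and $e^{A(t)}$.

\begin{proposition}\label{conv}
Let $X$ be a random vector, and let $U$ be uniform on $(0,1)$ and independent of $X$. Let
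$\Lambda,G\ge0$ be real functions of $X$ such that $G$ is affordable for $\Lambda$. Let
$V=\varphi(X,U)$, where $\varphi\ge1$ is measurable and $\varphi(x,\cdot)$ is nonincreasing on $(0,1]$.
Finally, let $\eta\ge\Lambda$ and $W\ge V$ be real random variables on the same space. Then there are
Gronwall systems $(Z_n,H_n,\psi_n,M_n)$, whose data have the same joint law as $(\eta,W)$, such that
$$
\liminf_{n\to\infty}\E\,\Phi(Z_n^*(t))\ge\E\,\Phi(VG/U)
$$
for every nondecreasing left-continuous $\Phi:[0,\infty)\to[0,\infty)$.
\end{proposition}

\begin{remark}
Affordability is the condition in Gushchin's characterization \cite{Gu18} of the joint terminal laws of a
nonnegative submartingale and its compensator. Step 1 below is a discrete version of the existence part
of that result. The idea of gaining a further factor $1/U$ by running a nonnegative martingale down to
zero is used in \cite{GS21}.
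\end{remark}

\begin{proof}[ of Proposition \ref{conv}]
Put $\ell(\lambda):=\E(\Lambda\wedge\lambda)$. Affordability gives $G=0$ a.s.\ on $\{\Lambda=0\}$. If
$\Lambda=0$ a.s., take $Z_n=M_n=0$ and let $H_n$ and $\psi_n$ be constant in time. Otherwise $\ell>0$ on
$(0,\infty)$. We add to $X$ a component $\Theta$, uniform on $(0,1)$ and independent of everything else,
and we fix $n$. We first work in discrete time, with $\mathcal G_{-1}$ trivial and
$\mathcal G_k:=\sigma(\xi_0,\dots,\xi_k)$ for random vectors $\xi_k$ defined below.

\smallskip\noindent\emph{Step 1: reaching $G$.}
Let $\delta:=\ell(1/n)/n$, choose an integer $N>n/\delta$, and put
$$
\kappa:=\lfloor\Lambda/\delta\rfloor\wedge N,\qquad
G_n:=G\,\1_{\{1/n\le\Lambda\le n,\ \Theta>1/n\}},\qquad
D_k:=\delta\,\E(\kappa\wedge k)-\E(G_n;\kappa\le k).
$$
We claim that $D_k\ge0$ for $0\le k\le N$. On $\{G_n>0,\,\kappa\le k\}$ we have
$1/n\le\Lambda<(k+1)\delta$. So the claim is trivial if $(k+1)\delta\le1/n$, and otherwise
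$$
\E(G_n;\kappa\le k)\le\Big(1-\frac1n\Big)\ell((k+1)\delta)\le\ell((k+1)\delta)-\delta
\le\delta\,\E(\kappa\wedge k).
$$
Now replace $N$ by the largest value which $\kappa$ takes with positive probability, and let
$\tilde G:=G_n+D_N\1_{\{\kappa=N\}}/\P\{\kappa=N\}$. Then $\tilde G\ge G_n$ and
$\E\tilde G=\delta\,\E\kappa$. For $0\le k\le N$ define
$$
\xi_k:=(1,X)\1_{\{\kappa\le k\}},\qquad K_k:=\delta(\kappa\wedge k),\qquad
L_k:=\E(\tilde G-\delta\kappa\,|\,\mathcal G_k).
$$
Then $K_k$ is $\mathcal G_{k-1}$-measurable and $(L_k)$ is a martingale with mean zero. The sum
$L_k+K_k$ equals $\tilde G$ on $\{\kappa\le k\}$ and $D_k/\P\{\kappa>k\}$ on the atom $\{\kappa>k\}$.
Hence it is nonnegative.

\smallskip\noindent\emph{Step 2: the factors $1/U$ and $V$.}
Let $\gamma:=1+1/n$ and $\iota:=\max\{i\le n^2:U<\gamma^{-i}\}\ge0$. Put $K_k:=K_N$ for $k>N$, and
$$
\xi_{N+i}:=\1_{\{\iota\ge i\}},\qquad L_{N+i}:=\tilde G\gamma^i\1_{\{\iota\ge i\}}-K_N,
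\qquad 1\le i\le n^2 .
$$
At the last time $k_*:=N+n^2+1$, put $\xi_{k_*}:=(\eta,W)$ and $L_{k_*}:=L_{k_*-1}$. Since $U$ is
independent of $X$, the sequence $(L_k)$ remains a martingale, and $L_k+K_k\ge0$. Define
$$
W_k:=1\ \ (k<N),\qquad W_{N+i}:=\varphi\big(X,\gamma^{-(\iota\wedge i)}\big)\ \ (0\le i\le n^2),
\qquad W_{k_*}:=W .
$$
This sequence is adapted. It is nondecreasing, as $\varphi(X,\gamma^{-\iota})\le V\le W$. With
$U_n:=\gamma^{-\iota}$, looking at $k=N+\iota$ shows that
\begin{equation}\label{low}
\max_kW_k(L_k+K_k)\ge\varphi(X,U_n)\,G_n/U_n .
\end{equation}

\smallskip\noindent\emph{Step 3: continuous time.}
Let $B$ be a Brownian motion with augmented filtration $(\mathcal F_s)$. Using regular conditional
distributions, realize the joint law of $(\xi_k)$ so that $\xi_k$ is a function of
$\xi_0,\dots,\xi_{k-1}$ and $B(2k+1)-B(2k)$. The martingale $L(s):=\E(L_{k_*}|\mathcal F_s)$ is
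continuous, starts at $0$, and equals $L_k$ on $[2k+1,2k+2]$.

Let $K$ and $A$ be continuous processes starting at $0$ which are constant on each $[2k,2k+1]$. On
$[2k+1,2k+2]$, let $K$ move linearly from $K_k$ to $K_{k+1}$, and let $A$ move linearly from
$\log W_{k-1}$ to $\log W_k$. Both are adapted. We have $L+K\ge0$, because
$L(s)+K(s)=\E(L_k+K_k|\mathcal F_s)$ on $[2k,2k+1]$ and $L+K\ge L_k+K_k$ on $[2k+1,2k+2]$. Put
$$
Z:=e^A(L+K),\qquad\psi:=A',\qquad M:=\int e^A\dd L .
$$
Since $K$ is constant after time $2N$ and $A$ vanishes before it, $Z=\int\psi Z\dd s+M+K$. Let $H:=K$
up to time $2k_*+1$, and let $H$ move linearly from $K_N\le\Lambda$ to $\eta$ on $[2k_*+1,2k_*+2]$.
After rescaling $[0,2k_*+2]$ to $[0,t]$ we have a Gronwall system with data $(\eta,W)$, and $Z^*(t)$
dominates the left side of \eqref{low}.

As $n\to\infty$, we have $G_n\to G$ and $U_n\to U$ a.s. Also $\varphi(X,U_n)\to V$ a.s., because
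$\varphi(X,\cdot)$ has only countably many discontinuities and $U$ is independent of $X$. Since $\Phi$
is lower semicontinuous, Fatou's lemma completes the proof.
\end{proof}

We turn to the Gronwall lemma. From now on
$$
\eta:=H^*(t),\qquad W:=\exp\Big\{\int_0^t\psi(s)\dd s\Big\}
$$
denote the data of a Gronwall system. Using an inequality of Burkholder \cite{B75}, Scheutzow
\cite[Theorem 4]{S13} proved that
\begin{equation}\label{old}
\E(Z^*(t))^p\le c\,\big(\E W^{p\mu}\big)^{1/\mu}\big(\E\eta^{p\nu}\big)^{1/\nu}
\end{equation}
for conjugate exponents $\mu,\nu>1$ with $p\nu<1$, and that $\E Z(t)\le W\,\E\eta$ for deterministic
$\psi$. The best constant in Burkholder's inequality was found in \cite{BO14}, and martingales with
jumps were treated in \cite{XZ20,MS21}. The strongest results we know are due to Geiss
\cite[Section 5]{G24}. She obtained \eqref{old} with
\begin{equation}\label{cG}
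c=\Big(\frac{q^{-q}}{1-q}\Big)^{1/\nu},\qquad q:=p\nu,
\end{equation}
the sharp constants for deterministic $\psi$, and the tail estimate
\begin{equation}\label{tailG}
\P\{Z^*(t)>u\}\le\frac vu\,m(\lambda)+\P\{\eta\ge\lambda\}+\P\{W>v\}.
\end{equation}
The papers \cite{MS21,G24} also allow $Z^*$ under the integral in \eqref{Gron}; we do not consider that
variant. Sharpness of a constant concerns the worst law of the data. The bounds below are optimal for
each law separately.

For $0<s\le1$ let
$$
w(s):=\inf\{v\ge1:\P\{W>v\}\le s\},\qquad
\Gamma(s):=\inf_{\lambda\ge0:\ \P\{\eta>\lambda\}<s}\ \frac{\E(\eta\wedge\lambda)}{s-\P\{\eta>\lambda\}} .
$$

\begin{theorem}\label{marg}
Every Gronwall system satisfies, for all $u>0$,
\begin{align}
\E\sup_{0\le s\le t}Z^p(s)&\le\int_0^1\big(w(s)\Gamma(s)\big)^p\dd s,\label{mom}\\
\P\{Z^*(t)>u\}&\le\inf_{\lambda\ge0,\,v\ge1}
\Big\{\frac vu\,m(\lambda)+\P\{\eta>\lambda\}+\E\Big(1-\frac vW\Big)^+\Big\}.\label{tail}
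\end{align}
Prescribe any law on $[0,\infty)$ for $\eta$ and any law on $[1,\infty)$ for $W$. Then in both
inequalities the right side, finite or not, is the supremum of the left side over all Gronwall systems
whose data have these laws.
\end{theorem}

One can also take the dependence between $\eta$ and $W$ into account.

\begin{theorem}\label{joint}
Every Gronwall system satisfies, for all $u>0$,
\begin{align}
\E\sup_{0\le s\le t}Z^p(s)&\le Q_p:=\int_0^\infty\!\!\int_0^\infty r_{\{W>v\}}(y)\dd(y^p)\dd(v^p),
\label{jmom}\\
\P\{Z^*(t)>u\}&\le\pi(u):=\int_0^\infty\inf_{\lambda\ge0}
\Big\{\frac{m(\lambda)}u+\E\Big(\frac1W;W>v,\eta>\lambda\Big)\Big\}\dd v,\label{jtail}\\
\E Z(t)&\le\int_0^\infty m\big(\|\eta\1_{\{W>v\}}\|_\infty\big)\dd v.\label{jmean}
\end{align}
Prescribe any joint law for $(\eta,W)$, and take the supremum of each left side over all Gronwall
systems whose data have this law. In \eqref{jtail} and \eqref{jmean} the supremum equals the right side.
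In \eqref{jmom} it equals $Q_p$ if $\eta$ and $W$ are independent, and it is always at least
$$
\tfrac14\,p^p(1-p)^{1-p}\,Q_p\ \ge\ Q_p/8 .
$$
\end{theorem}

Thus a joint law forces $\E(Z^*(t))^p<\infty$ to hold with a bound independent of the system if and only
if $Q_p<\infty$. To state some special cases, let
\begin{equation}\label{omega}
\omega_p:=\int_0^1\Big(\frac{w(s)}s\Big)^p\dd s=\frac1{1-p}\int_0^\infty\P\{W>v\}^{1-p}\dd(v^p).
\end{equation}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For all conjugate $\mu,\nu>1$ with $p\nu<1$, the best constant in \eqref{old} is \eqref{cG}.
If $p\nu\ge1$, no finite constant exists.
\item[(b)] $\E(Z^*(t))^p\le\omega_p\,(\E\eta)^p$. For constant $\eta$ this is optimal for every law of $W$.
\item[(c)] If $\eta$ and $W$ are independent, then $\E(Z^*(t))^p\le p^{-p}\,\omega_p\,\E\eta^p$. The
factor $p^{-p}$ is optimal for every law of $W$ with $\omega_p<\infty$.
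\end{enumerate}
\end{corollary}

\begin{remark}
Let $\P\{W>v\}=v^{-p/(1-p)}(1+\log v)^{-b}$ for $v\ge1$, where $b>0$. Then $\omega_p<\infty$ if and only
if $b>1/(1-p)$. In contrast, \eqref{old} requires $\mu>1/(1-p)$, so here $\E W^{p\mu}=\infty$ for every
$b$ and every permitted $\mu$. Note also that (c) needs only the $p$-th moment of $\eta$, and that
\eqref{tail} improves \eqref{tailG}.
\end{remark}

\begin{proof}[ of the upper bounds in Theorems \ref{marg} and \ref{joint}]
As in \cite{S13}, let $L:=\int e^{-A}\dd M$. Put $K:=H^*$, $Y:=L+K$ and
$\tilde Z:=\int Z\dd A+M+K\ge Z$. Then
$\mathrm{d}(e^{-A}\tilde Z)=e^{-A}(Z-\tilde Z)\dd A+\mathrm{d}L+e^{-A}\dd K\le\mathrm{d}Y$, so
\begin{equation}\label{ZY}
0\le Z(s)\le e^{A(s)}Y(s)\le W\,Y(s),\qquad0\le s\le t,
\end{equation}
and Proposition \ref{mart} applies to $Y$. Since
$$
\E(WY^*(t))^p=\int_0^\infty\!\!\int_0^\infty\P\{W>v,\,Y^*(t)>y\}\dd(y^p)\dd(v^p),
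$$
\eqref{jmom} follows from \eqref{leng}. Next, $r_{\{W>v\}}(y)\le\P\{W>v\}\wedge r(y)$. By definition
$\Gamma(s)<y$ if and only if $r(y)<s$. Hence $\P\{W>v\}\wedge r(y)$ is the Lebesgue measure of
$\{s:w(s)>v,\ \Gamma(s)\ge y\}$, and
\begin{equation}\label{como}
\int_0^\infty\!\!\int_0^\infty\big(\P\{W>v\}\wedge r(y)\big)\dd(y^p)\dd(v^p)
=\int_0^1(w(s)\Gamma(s))^p\dd s .
\end{equation}
This proves \eqref{mom}.

Let $C:=\{Z^*(t)>u\}$ and $\tau:=\inf\{s:Z(s)>u\}\wedge t$. By \eqref{ZY} we have
$u\1_C/W\le Y(\tau)$, so $\E(W^{-1};C\cap\{\eta\le\lambda\})\le m(\lambda)/u$ for all $\lambda$. As
$\P(C)=\int_0^\infty\E(W^{-1};C\cap\{W>v\})\dd v$, we obtain \eqref{jtail}. To deduce \eqref{tail}, use
the given $\lambda$ in the part of the integral \eqref{jtail} over $(0,v)$, and use $\lambda=0$ in the
rest. Finally, with $\lambda_v^*:=\|\eta\1_{\{W>v\}}\|_\infty$,
$$
\E Z(t)\le\int_0^\infty\E(Y(t);W>v)\dd v\le\int_0^\infty\E(Y(t);\eta\le\lambda_v^*)\dd v
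\le\int_0^\infty m(\lambda_v^*)\dd v ,
$$
which is \eqref{jmean}.
\end{proof}

All the lower bounds come from Proposition \ref{conv}, with $\Phi(z)=z^p$ or $\Phi=\1_{(u,\infty)}$.

\medskip
\begin{proof}[ of optimality in Theorem \ref{marg}]
Take $(\eta,G)$ and $U$ from Lemma \ref{alloc}, and put $X:=(\eta,G)$ and $\Lambda:=\eta$. Let
$S:=r(G/U)$ on $\{G>0\}$ and $S:=\P\{G>0\}+U\,\P\{G=0\}$ on $\{G=0\}$. Since $r$ is the tail function
of $G/U$ and is continuous on $(0,\infty)$, the variable $S$ is uniform on $(0,1)$, and
$\{G/U>y\}=\{S<r(y)\}$ a.s. For fixed $X$, it is nondecreasing in $U$. So we may choose $V=W:=w(S)$,
which has the prescribed law. Then $\P\{V>v,\,G/U>y\}=\P\{W>v\}\wedge r(y)$, and by \eqref{como},
$\E(VG/U)^p$ equals the right side of \eqref{mom}.

Let $\beta$ be the right side of \eqref{tail}. Taking $\lambda=0$ and $v\to\infty$ shows that
$\beta\le1$. Put $h(s):=\inf\{\lambda\ge0:\P\{\eta>\lambda\}\le s\}$, let $X$ be uniform on $(0,1)$,
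and define
$$
V=W:=w(X),\qquad G:=\frac uW\1_{\{X<\beta\}},\qquad
\Lambda=\eta:=\begin{cases}h(\beta-X),&X<\beta,\\ h(X),&X\ge\beta.\end{cases}
$$
Then $\eta$ and $W$ have the prescribed laws, and $\P\{VG/U>u\}=\beta$. It remains to check that $G$ is
affordable. Fix $\lambda$ and let $a:=\beta-\P\{\eta>\lambda\}$. If $a\le0$, then
$\E(G;\eta\le\lambda)=0$. Otherwise $\E(G;\eta\le\lambda)=u\int_0^a\mathrm{d}s/w(s)$, and the choice
$v=w(a)$ in \eqref{tail} gives
$$
\beta\le\frac{w(a)}u\,m(\lambda)+\P\{\eta>\lambda\}+a-w(a)\int_0^a\frac{\mathrm{d}s}{w(s)} .
$$
This says that $u\int_0^a\mathrm{d}s/w(s)\le m(\lambda)$, as required.
\end{proof}

\begin{proof}[ of optimality in Theorem \ref{joint}]
\emph{Tails.} Let $g$ range over the $[0,1]$-valued functions of $(\eta,W)$, a weakly compact convex
subset of $L^2$. Let $\rho$ range over the finitely supported nonnegative measures on $[0,\infty)$. The
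function
$$
\mathcal L(g,\rho):=\E g+\int\Big(\frac{m(\lambda)}u-\E(g/W;\eta\le\lambda)\Big)\rho(\mathrm{d}\lambda)
$$
is affine in each variable and weakly continuous in $g$. By Fan's minimax theorem \cite{F53}, these
properties imply $\max_g\inf_\rho\mathcal L=\inf_\rho\max_g\mathcal L$. Given $\rho$, put
$\theta(x):=\rho([x,\infty))$ and $\lambda_v:=\sup\{x\ge0:\theta(x)>v\}$, with $\sup\emptyset:=0$. Then
\begin{align*}
\max_g\mathcal L(g,\rho)&=\frac1u\int m\dd\rho+\E\Big(1-\frac{\theta(\eta)}W\Big)^+\\
&=\int_0^\infty\Big\{\frac{m(\lambda_v)}u+\E\Big(\frac1W;\theta(\eta)\le v<W\Big)\Big\}\dd v\ \ge\ \pi(u),
\end{align*}
because $\eta>\lambda_v$ implies $\theta(\eta)\le v$. On the other hand, $\inf_\rho\mathcal L(g,\rho)$
equals $\E g$ if $ug/W$ is affordable for $\eta$, and $-\infty$ otherwise. Hence some $g$ satisfies
$\E g\ge\pi(u)$ with $ug/W$ affordable. Let $U'$ be an independent uniform variable, and choose
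$X:=(\eta,W,U')$, $\Lambda:=\eta$, $V:=W$ and $G:=(u/W)\1_{\{U'<g\}}$. Then $G$ is affordable and
$\P\{VG/U>u\}=\E g\ge\pi(u)$.

\smallskip\noindent\emph{The mean.} Given a Gronwall system, stop $Z$ and $M$ at
$\inf\{s:Z(s)>u\}\wedge t$ and replace $H$ by $H^*$. The result is a Gronwall system with the same data,
whose mean at time $t$ is at least $u\,\P\{Z^*(t)>u\}$. So the supremum of $\E Z(t)$ is at least
$$
u\,\pi(u)=\int_0^\infty\inf_{\lambda\ge0}\big\{m(\lambda)+u\,\E(W^{-1};W>v,\eta>\lambda)\big\}\dd v .
$$
The expectation in the integrand is nonincreasing in $\lambda$, and it is positive exactly for
$\lambda<\lambda_v^*$. Hence the integrand increases to $m(\lambda_v^*)$ as $u\to\infty$, and monotone
convergence applies.

\smallskip\noindent\emph{Moments, independent case.} Here $r_{\{W>v\}}(y)=b\,r(by)$ whenever
$b:=\P\{W>v\}>0$. So $I(\{W>v\})=b^{1-p}I(\Omega)$, and by \eqref{omega},
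\begin{equation}\label{indep}
Q_p=(1-p)\,\omega_p\,I(\Omega).
\end{equation}
Take $X:=(\eta,G)$ from Lemma \ref{alloc}, $\Lambda:=\eta$ and $V=W:=w(U)$. Then
$\E G^p=(1-p)I(\Omega)$, so $\E(VG/U)^p=\omega_p\,\E G^p=Q_p$.

\smallskip\noindent\emph{Moments, general case.} Let $C_j:=\{2^j\le W^p<2^{j+1}\}$ for $j\ge0$. Since $m$
is nonnegative, $m(\lambda\vee\lambda')\le m(\lambda)+m(\lambda')$, and therefore
$r_{C\cup C'}\le r_C+r_{C'}$. Together with $r_C\le\P(C)$, this shows that $r_C$, and hence $I(C)$, is
countably subadditive in $C$. Both are also monotone in $C$. Thus
\begin{equation}\label{dyadic}
Q_p=\int_0^\infty I(\{W>v\})\dd(v^p)\le\sum_{j\ge0}2^{j+1}I(C_j).
\end{equation}
Let $f_j:=f_{C_j}$ and $F_j:=\sup_{i\ge j}f_i$. The $f_j$ are nonincreasing and $\sum_j\int f_j\le1$.
Hence $\int F_0\le1$, and $F_j(x)\to0$ as $j\to\infty$ for each $x>0$. Let $X_0$ have density
$(1-p)F_0$ on $(0,\infty)$, with the remaining mass at $0$. Let $U$ be uniform and independent of $X_0$.
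On $\{X_0>0\}$ put
$$
J:=\max\{j:F_j(X_0)\ge UF_0(X_0)\},\qquad V:=2^{J/p},\qquad G:=\frac p{(1-p)F_0(X_0)},
$$
and $\Lambda:=m^{-1}(X_0)$. The last is defined because $X_0<\E\eta$ a.s.\ on this event, by \eqref{fC}.
Since $F_j-F_{j+1}\le f_j$, we have for $x\ge0$
\begin{equation}\label{dom}
\P\{X_0>x,\,J=j\}=(1-p)\int_x^\infty(F_j-F_{j+1})\le(1-p)\,T_{C_j}(x).
\end{equation}

We now construct $(\eta,W)$ on this space. Let $R$ be the prescribed joint law. From the measure
$(1-p)R|_{C_j}$, take a part $R_j$ of mass $\P\{X_0>0,J=j\}$ which carries the largest values of $\eta$.
By \eqref{dom} and quantile coupling, we can define $(\eta,W)$ on $\{X_0>0,J=j\}$ so that it has
distribution $R_j$ there and $m(\eta)\ge X_0$. On this event $\eta\ge\Lambda$ and $W\ge V$. On
$\{X_0=0\}$, let $(\eta,W)$ be independent of $U$ with distribution $R-\sum_jR_j\ge pR$, and put
$\Lambda:=\eta$, $G:=0$ and $V:=1$.

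Then $(\eta,W)$ has law $R$, the vector $X:=(X_0,\Lambda)$ is independent of $U$, and $V$ is
nonincreasing in $U$. Moreover,
$$
\E(G;\Lambda\le\lambda)\le\E(G;X_0\le m(\lambda))\le p\,m(\lambda)\le\E(\eta\wedge\lambda;X_0=0)
\le\E(\Lambda\wedge\lambda).
$$
So Proposition \ref{conv} applies. Using $2^J\ge\sum_{j=0}^J2^{j-1}$, then $F_j\ge f_j$ and
\eqref{IC}, we get
\begin{align*}
\E(VG/U)^p&\ge\sum_{j\ge0}2^{j-1}\,\E\big((G/U)^p;\,X_0>0,\ U\le F_j(X_0)/F_0(X_0)\big)\\
&=p^p(1-p)^{1-p}\sum_{j\ge0}\frac{2^{j-1}}{1-p}\int_0^\infty F_j^{1-p}
\ \ge\ p^p(1-p)^{1-p}\sum_{j\ge0}2^{j-1}I(C_j).
\end{align*}
The assertion follows from \eqref{dyadic} and $p^p(1-p)^{1-p}\ge1/2$.
\end{proof}

\begin{proof}[ of Corollary \ref{cor}]
For $q\in(0,1)$, the choice $\lambda=qy$ in the definition of $r$ gives the known estimate
\begin{equation}\label{Lq}
\int_0^1\Gamma^q=\int_0^\infty r(y)\dd(y^q)\le\frac{q^{-q}}{1-q}\,\E\eta^q .
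\end{equation}
Its constant is sharp. Indeed, let $\P\{\eta>\lambda\}=\lambda^{-\alpha}$ for $\lambda\ge1$, where
$q<\alpha<1$. Then $r(y)=((\alpha y)^{-\alpha}-\alpha/y)/(1-\alpha)$ for all $y$ above a level which
stays bounded as $\alpha\downarrow q$. Also $\E\eta^q=\alpha/(\alpha-q)$. So the ratio of the two sides
of \eqref{Lq} tends to $1$. Now (c) follows from \eqref{indep} and Theorem \ref{joint}.

For (b), note that $\Gamma(s)\le\E\eta/s$, with equality for constant $\eta$. For (a), let $q=p\nu$.
H\"older's inequality bounds the right side of \eqref{mom} by
$(\E W^{p\mu})^{1/\mu}(\int\Gamma^q)^{1/\nu}$. Conversely, take $w=1+a(\Gamma\wedge n)^{\nu/\mu}$ in
Theorem \ref{marg}, and let $a\to\infty$ and then $n\to\infty$. This shows that any constant in
\eqref{old} is at least $(\int\Gamma^q/\E\eta^q)^{1/\nu}$ whenever $0<\E\eta^q<\infty$. For $q<1$ use
the sharpness of \eqref{Lq}. For $q\ge1$ take $\eta=1$, so that $\Gamma(s)=1/s$.
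\end{proof}

\begin{remark}
For a general joint law we do not determine the exact supremum of the $p$-th moment, and it can be
smaller than $Q_p$. Let $(\eta,W)$ equal $(1,1)$ or $(5,2)$, each with probability $1/2$, and let
$C:=\{W=2\}$. For $y_1\in[2,4]$ and $y_2\in[6,8]$ we have $r(y_1)=1/y_1+1/2$ and $r_C(y_2)=3/y_2$. With
$Y$ and $K$ as in \eqref{ZY}, let $\tau$ be the first time at which either $Y\ge y_2$, or $Y\ge y_1$
and $K\le1$, truncated at $t$. Applying \eqref{key} with $\lambda=1$ and $\lambda=5$ gives
\begin{align*}
&\P\{\eta=1,Y^*(t)>y_1\}+\P\{\eta=5,Y^*(t)>y_2\}\\
&\qquad\le\Big(\frac1{y_1}-\frac1{y_2}\Big)\E(Y(\tau);K(\tau)\le1)+\frac{\E Y(\tau)}{y_2}
\le\frac1{y_1}+\frac2{y_2}.
\end{align*}
Hence $\P\{Y^*(t)>y_1\}+\P(C\cap\{Y^*(t)>y_2\})\le r(y_1)+r_C(y_2)-1/8$. So in every system
\eqref{leng} has slack at least $1/16$, either for $\Omega$ throughout $[2,4]$ or for $C$ throughout
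$[6,8]$. This leaves a gap in \eqref{jmom} which does not depend on the system.
\end{remark}

\begin{remark}
The upper bounds also hold in the setting with jumps of \cite{G24}, and they are optimal there because
our examples are continuous. In that setting $Z,M,H,A$ are c\`adl\`ag, $H$ and $A$ are nondecreasing,
$A$ is predictable with $A(0)=0$, and the integral in \eqref{Gron} is $\int_{(0,s]}Z(u-)\dd A(u)$. One
assumes that $H$ is predictable or that $M$ has no negative jumps. The proofs used only \eqref{ZY} and
\eqref{path}. The first follows as before, from
$\mathrm{d}(e^{-A}\tilde Z)=e^{-A}\dd\tilde Z+\tilde Z_-\dd e^{-A}$ and
$\mathrm{d}e^{-A}\le-e^{-A}\dd A$. If $M$ has no negative jumps, then \eqref{path} holds with the same
$L_\lambda$, since $L(\sigma)\ge L(\sigma-)\ge-\lambda$. If $H$ is predictable, take
$L_\lambda:=\int\1_{\{K\le\lambda\}}\dd L$. When $K(s)>\lambda$, its value at $s$ is $0$ if $\sigma=0$,
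and otherwise $L(\sigma)$ or $L(\sigma-)$ according as $K(\sigma)\le\lambda$ or not. In each case it is
at least $-\lambda$.
\end{remark}

\end{document}
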